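\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\bS{{\mathbb S}}
\def\SU{\operatorname{SU}}
\def\SO{\operatorname{SO}}
\def\GU{\operatorname{U}}
\def\Sym{\operatorname{Sym}}
\def\Tr{\operatorname{Tr}}
\def\Fock{\operatorname{Fock}}
\def\su{\mathfrak{su}}
\def\Lu{\mathfrak{u}}
\def\Le{\mathfrak{e}}
\def\Lg{\mathfrak{g}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cI{{\cal I}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cP{{\cal P}}
\def\cW{{\cal W}}
\def\cMb{\overline{\cM}}
\def\bm{{\boldsymbol m}}
\def\bl{{\boldsymbol l}}
\def\rep#1{{\boldsymbol{#1}}}
\def\sL{{\mathrm L}}
\def\sR{{\mathrm R}}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\tq{\mathrm{q}}
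\def\Cint{\cC_{\mathrm{int}}}

\title{Gepner points of flux vacua and their exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve in closed form the Landau--Ginzburg points of a class of (0,2) linear sigma models for heterotic flux vacua and line bundle compactifications. Each point is a product of free fermions and a heterotic coset, with one $\su(2)$ current algebra for every $\P^1$ in the ambient geometry. The class covers all twelve types of five-dimensional flux vacua with trivial gauge bundle over a smooth K3 surface, two $T^2$ bundles over K3, and Calabi--Yau threefolds with abelian bundles. We obtain the massless spectrum as line bundle cohomology and derive the large radius elliptic genus from the Weyl--Kac formula. In the flux vacua the hypermultiplets that Higgs the enhanced symmetry transform as the polynomials defining the K3 surface, and every smooth surface gives a flat direction.
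\end{abstract}

\section{Introduction}
A heterotic compactification with $H$-flux is hard to study with geometry alone, because flux quantization holds some of its cycles at the string scale. The best understood examples are principal torus bundles over a K3 surface~\cite{DRS,GP,FY}. They have a UV completion as torsional linear sigma models (TLSMs)~\cite{AEL}. As for Calabi--Yau manifolds~\cite{Witten}, a linear model may have a Landau--Ginzburg orbifold (LGO) phase, where the worldsheet theory can be studied without an $\alpha'$ expansion~\cite{Adams,AL}.

Isra\"el, Melnikov and Proto~\cite{IMP} recently carried out this program for a circle bundle of radius $R^2=3$ with trivial gauge bundle. Their LGO is an asymmetric $\Z_6\times\Z_6$ orbifold of a Gepner model and a circle. In its partition function they found two free fermions, whose decoupling they tested to finite order, an unexpected $\SO(4)$ symmetry, and 26 charged hypermultiplets. Proto~\cite{Proto} then extended the construction to line bundles on K3 surfaces and Calabi--Yau threefolds. He explained the free fermions by spectral flow and found more examples of enhanced symmetry, among them $\su(2)_{10}\oplus\su(2)_{10}$. To our knowledge there has been no general formula for the enhanced symmetry or for the spectrum.

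In this work we give such a formula. We treat branched covers of $(\P^1)^r$ and hypersurfaces in $(\P^1)^r$, carrying torus bundles or line bundles, whose LGO has orbifold group $\Z_{N_1}\times\dots\times\Z_{N_r}$. The results are as follows.
\begin{enumerate}
\item The whole state space at the Gepner point is given by the closed formula~\eqref{eq:main}. It is a product of $r$ free fermions and an interacting theory with current algebra $\oplus_\alpha\su(2)_{N_\alpha-2}$. The formula includes Wilson lines.
\item Every type of abelian vacuum on a smooth K3 with a single anti-self-dual (ASD) class has a linear model in this class. This includes all twelve circle bundles with trivial gauge bundle; three of them were given a TLSM in~\cite{IMP}, and one was analyzed there at its Gepner point. The class also contains two $T^2$ bundles with independent curvatures.
\item When all $N_\alpha\ge5$, the massless spectrum is given by line bundle cohomology, as in~\eqref{eq:neutral} and~\eqref{eq:charged}. For the branched covers the matter associated to the roots of the heterotic lattice is exactly that of the large radius phase, also on threefolds.
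\item The dressed elliptic genus of each Gepner point equals the geometric one. We derive this from the CFT itself, without localization.
\item For the flux vacua, each smooth K3 surface in the family determines a flat direction out of the Gepner point, along which the massless spectrum is that of the large radius phase.
\end{enumerate}
These are statements about the orbifold CFT, its spacetime potential, and the classical geometry. Reading them as statements about the IR limit of the gauge theory requires the usual assumptions about linear sigma model flows, which we adopt from~\cite{Witten,IMP}.

\subsection{Trivial bundles and monopole cosets}
The models of~\cite{IMP,Proto} cancel a gauge anomaly with a block of fields that describes a trivial line bundle on $\P^1$. This block has anomaly $-2N$, for an adjustable integer $N$. The same anomaly arises when one gauges a right-moving $\GU(1)$ in the heterotic $\SU(2)$ WZW model at bosonic level $N-2$. That gauging describes a two-sphere and leaves the left-moving $\su(2)$ intact. It underlies the monopole CFT of Giddings, Polchinski and Strominger~\cite{GPS}, which Johnson recognized as a heterotic coset~\cite{Johnson}, and which was used in~\cite{BJKZ} to build (0,2) vacua with enhanced $\SU(2)$ symmetries.

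Our main observation is that in the LGO phase the trivial bundle block is precisely this coset times a free fermion, whatever system cancels its anomaly. The quantum symmetry of~\cite{IMP} is then the rotation symmetry of $\P^1\times\P^1$, which is restored when the polynomials defining the K3 are set to zero.

The ingredients are familiar. The spectral flow origin of the fermions is due to~\cite{Proto}. Recovering $\su(2)$ from an N=2 algebra and a boson is the reverse of the coset construction~\cite{Qiu,FST}. The relation of coset chiral primaries to Borel--Weil--Bott theory goes back to~\cite{LVW}, and that of affine characters to elliptic genera of homogeneous spaces appears in~\cite{BJKZ,AM}. The linear models themselves are a mild variation on those of~\cite{IMP,Proto}, and several coincide with theirs.

\subsection{Roadmap}
Section~\ref{s:models} introduces the linear models and lists the flux vacua they realize. We solve the LGO in section~\ref{s:lgo}, extract its massless spectrum in section~\ref{s:spectrum}, and compute its dressed elliptic genus in section~\ref{s:genus}. Section~\ref{s:higgs} treats the Higgs branch, and section~\ref{s:discussion} contains a discussion. The appendix states the standard CFT results that we use.

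\section{A class of torsional linear sigma models}\label{s:models}

\subsection{Fields and anomalies}
Let $S=(\P^1)^r$. We write $\cO(\bm)$ for the line bundle of multidegree $\bm\in\Z^r$, abbreviate $\cO(d)=\cO(d,\dots,d)$, and use $f_d,f'_d$ for sections of $\cO(d)$. We consider four families of Calabi--Yau $D$-folds, with $D\ge2$, labeled by an integer $b$:
\begin{align}\label{eq:families}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c|l}
b&\text{equations}&\ell&e&D&\cG\\ \hline
6&\xi^2=f_4&2&4&r&\cA_3\\
4&\xi^3=f_2\,\xi+f_3&1&3&r&\cA_4\\
3&\xi^2=f_1\xi'+f_2~,\quad \xi'^2=f_1'\xi+f_2'&1&2&r&\cA_3\times\cA_3\\
2&0=f_2&-&2&r-1&\text{Weyl fermion}
\end{array}
\end{align}
The fiber coordinates $\xi,\xi'$ take values in $\cO(\ell)$, and the equations in $\cO(e)$. The last column is explained in section~\ref{s:lgo}. The first three families are the branched covers of~\cite{IMP,Proto}, and the hypersurfaces appear in an appendix of~\cite{Proto}.

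We denote by $f$ the collection of forms in the equations, by $\cH$ the vector space of all $f$, and by $\pi:M_f\to S$ the corresponding cover or hypersurface. Coordinate changes give an action on $\cH$ of the group
\begin{align}\label{eq:G}
G=\SU(2)^r\quad(b\neq3)~,\qquad\qquad G=\SU(2)^r\times\GU(1)''\quad(b=3)~,
\end{align}
whose Lie algebra we call $\Lg$. The extra factor rotates $\xi$ and $\xi'$ oppositely, so that $(f_1,f_2,f_1',f_2')$ have charges $(-3,-2,3,2)$.

The linear model has gauge group $\GU(1)^r$. For each factor we take a trivial bundle block~\cite{IMP}, made of chiral multiplets $X_\alpha,Y_\alpha,P_\alpha$ and fermi multiplets $\Gamma_\alpha,\Gamma'_\alpha$. These are charged only under $\GU(1)_\alpha$:
\begin{align*}
\begin{array}{ccccc}
X_\alpha&Y_\alpha&P_\alpha&\Gamma_\alpha&\Gamma'_\alpha\\
1&1&-N_\alpha&1&N_\alpha-1
\end{array}
\end{align*}
We add a chiral multiplet $\Xi$ of charge $(\ell,\dots,\ell)$ for each fiber coordinate, and a fermi multiplet $\Psi$ of charge $-(e,\dots,e)$ for each equation $E_\Psi=0$ in~\eqref{eq:families}. The matter superpotential is
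\begin{align}
\cW=\sum_\alpha P_\alpha\left(\Gamma_\alpha X_\alpha^{N_\alpha-1}+\Gamma'_\alpha Y_\alpha\right)+\sum_\Psi\Psi E_\Psi~.
\end{align}
A massive pair of spectators keeps the Fayet--Iliopoulos (FI) parameters $\tau^\alpha$ from running; we write $\rho^\alpha=\operatorname{Im}\tau^\alpha$. In every row of~\eqref{eq:families} we have $\sum_\Psi e-\sum_\Xi\ell=2$, so the R-symmetry under which $P_\alpha$ and $\Psi$ have charge one is non-anomalous. We also have $\sum_\Psi e^2-\sum_\Xi\ell^2=2b$, so the gauge anomaly of these fields is $2b-2N_\alpha\delta^{\alpha\beta}$.

The remaining sector is the Narain CFT of the heterotic string on $T^n$, with even self-dual lattice $\Lambda$ of signature $(16+n,n)$. We couple $\GU(1)_\alpha$ to the holomorphic current of a purely left-moving vector $v^\alpha\in\Lambda$, so that the vertex operator $\lambda\in\Lambda$ has charge $v^\alpha\cdot\lambda$. Torus components of $v^\alpha$ are realized by shift multiplets~\cite{AEL,IMP}, and gauge components by charged fermi multiplets~\cite{Proto} or a gauged current algebra~\cite{AG}. The gauge anomaly cancels when
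\begin{align}\label{eq:anomaly}
v^\alpha\cdot v^\beta=2N_\alpha\delta^{\alpha\beta}-2b~.
\end{align}

\subsection{Large radius phase}
Take all $\rho^\alpha>0$. The D-terms are
\begin{align}
|x_\alpha|^2+|y_\alpha|^2+\ell\sum_\Xi|\xi|^2-N_\alpha|p_\alpha|^2=\rho^\alpha~.
\end{align}
If $x_\alpha=y_\alpha=0$ for some $\alpha$, all forms in $f$ vanish. The F-terms then set the fiber coordinates to zero, and the D-term cannot be solved. Hence $(x_\alpha,y_\alpha)\neq0$, the F-terms give $p_\alpha=0$, and the space of vacua is $M_f$. The massless combination of $\Gamma_\alpha,\Gamma'_\alpha$ is a line bundle trivialized by the section $(y_\alpha,-x_\alpha^{N_\alpha-1})$.

The trivial bundles give $r$ free fermions. In~\cite{IMP,Proto} they are counted among the heterotic gauge fermions. Since our $\Lambda$ already contains the gauge lattice, we will factor them out and drop them.

Let $\eta_\alpha$ be the pullbacks of the hyperplane classes and $\rho=\sum_\alpha\rho^\alpha\eta_\alpha$ the K\"ahler class. The torus and gauge curvatures combine into $\sum_\alpha v^\alpha\otimes\eta_\alpha$, and the operator $\lambda$ must be multiplied by a section of
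\begin{align}
\cL_\lambda=\cO(-v^1\cdot\lambda,\dots,-v^r\cdot\lambda)~.
\end{align}
Spacetime supersymmetry requires vanishing slope: $\sum_\alpha v^\alpha s_\alpha=0$, where $s_\alpha=\eta_\alpha.\rho^{D-1}>0$. Contracting with $v^\beta$ and using~\eqref{eq:anomaly} gives $N_\beta s_\beta=b\sum_\alpha s_\alpha$. Thus $s_\alpha\propto1/N_\alpha$, and
\begin{align}\label{eq:balance}
\sum_\alpha\frac1{N_\alpha}=\frac1b~,\qquad\qquad\sum_\alpha\frac{v^\alpha}{N_\alpha}=0~.
\end{align}
The same contraction shows that this is the only linear relation among the $v^\alpha$. They span a space $V$ of dimension $r-1$, and we write $V^\perp$ for its orthogonal complement among the left-moving directions. We assume~\eqref{eq:balance} from now on.

\subsection{Flux vacua}\label{ss:vacua}

\subsubsection*{Circle bundles}
An abelian K3 vacuum with a single ASD class is specified by a primitive class $\omega\in H^2(M,\Z)$ and a left-moving vector $\kappa\in\Lambda$, subject to the Bianchi identity $(\kappa\cdot\kappa)(\omega.\omega)=-48$. A smooth K3 has no ASD class of square $-2$~\cite{IMMP}, so that
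\begin{align}
\kappa\cdot\kappa=2g~,\qquad\omega.\omega=-24/g~,\qquad g\in\{1,2,3,4,6\}~.
\end{align}
Primitive classes of equal square are related by isometries of the K3 lattice, so the type of the vacuum is fixed by $\kappa$.

Take $r=2$. For each $g$ we can choose $b\in\{3,4,6\}$ and coprime positive integers $w_1,w_2$ with $b=gw_1w_2$. Then
\begin{align}
v^1=w_1\kappa~,\qquad v^2=-w_2\kappa~,\qquad N_\alpha=b+gw_\alpha^2
\end{align}
solves~\eqref{eq:anomaly}, and the curvature is $\kappa\otimes\omega$ with $\omega=w_1\eta_1-w_2\eta_2$. The cover has degree $12/b$, so $\eta_1.\eta_2=12/b$, while $\eta_\alpha.\eta_\alpha=0$. It follows that $\omega.\omega=-24/g$. The class $\omega$ is ASD on the ray $(\rho^1,\rho^2)\propto(w_1,w_2)$, which lies in the large radius region.

It remains to check that $\omega$ is primitive. Given its square, it could only be divisible by $2$. Modulo $2$ it equals $\eta_1$, $\eta_2$ or $\eta_1-\eta_2$. The first two are fiber classes of elliptic fibrations and are primitive. The third has square $-24/b$. Half of it could be integral only for $b=3$, and would then be a $(-2)$-class orthogonal to the ample class $\eta_1+\eta_2$, which is impossible. Every $\kappa$ is therefore realized.

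For trivial gauge bundle $\kappa$ lies in the circle lattice, with winding $k_1$ and momentum $k_2$. The circle bundle has Chern class $k_1\omega$ and radius $R^2=k_2/k_1$, and $g=k_1k_2$~\cite{IMMP}. It is described by a shift multiplet $\Omega\sim\Omega+2\pi\ii$ with charges $k_1(w_1,-w_2)$. This periodicity is allowed because $R^2$ times the charges is integral. Table~\ref{t:vacua} lists the twelve types. The TLSMs of~\cite{IMP} have $k_1=w_1=w_2=1$.

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\omega.\omega&(k_1,k_2)&(b\,;N_1,N_2)\\ \hline
-4&(1,6),\ (2,3),\ (3,2),\ (6,1)&(6\,;12,12)\\
-6&(1,4),\ (2,2),\ (4,1)&(4\,;8,8)\\
-8&(1,3),\ (3,1)&(3\,;6,6),\ (6\,;9,18)\\
-12&(1,2),\ (2,1)&(4\,;6,12),\ (6\,;8,24)\\
-24&(1,1)&(4\,;5,20),\ (6\,;7,42),\ (6\,;10,15)
\end{array}
\]
\caption{Five-dimensional flux vacua with trivial gauge bundle and their linear models with $N_\alpha\ge5$. Each model in a row realizes each vacuum in that row.}\label{t:vacua}
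\end{table}

\subsubsection*{Torus bundles}
Now take $b=2$ and $r=3$, so that $M_f$ is a K3 surface with $\eta_\alpha.\eta_\beta=2(1-\delta_{\alpha\beta})$. The use of such a hypersurface for a flux vacuum with two ASD classes was pointed out in~\cite{Proto}. The solutions of~\eqref{eq:balance} with all $N_\alpha\ge5$ are $(6,6,6)$ and $(5,5,10)$. Set $s=N_3/N_1$, and take a two-torus with vanishing $B$-field, metric $\gamma$ and shift charges $w^\alpha$:
\begin{align}\label{eq:T2}
\gamma=\begin{pmatrix}N_1-2&-2\\-2&N_1-2\end{pmatrix}~,\qquad w^1=(1,0)~,\quad w^2=(0,1)~,\quad w^3=-(s,s)~.
\end{align}
The vectors $v^\alpha$ with winding $w^\alpha$ and momentum $\gamma w^\alpha$ are integral and left-moving, and $v^\alpha\cdot v^\beta=2\gamma(w^\alpha,w^\beta)$ solves~\eqref{eq:anomaly}. The two curvatures $\eta_1-s\eta_3$ and $\eta_2-s\eta_3$ are independent, and both are ASD for $\rho\propto\eta_1+\eta_2+(2s-1)\eta_3$.

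\section{The LG orbifold phase}\label{s:lgo}

\subsection{The orbifold}
For $\rho^\alpha\to-\infty$ the $P_\alpha$ acquire expectation values. The gauge group is broken to $\prod_\alpha\Z_{N_\alpha}$, and the pairs $(Y_\alpha,\Gamma'_\alpha)$ become massive. At $f=0$ each pair $(X_\alpha,\Gamma_\alpha)$ gives a minimal model $\cA_{N_\alpha}$ of central charge $3-6/N_\alpha$, while the fields $\Xi,\Psi$ give the theory $\cG$ in~\eqref{eq:families}. We call the product of $\cG$ and the Narain CFT the \emph{fiber theory} $\cF$. The Gepner point is
\begin{align}
\cC_{\mathrm{LGO}}=\Big(\prod_\alpha\cA_{N_\alpha}\times\cF\Big)\Big/\prod_\alpha\Z_{N_\alpha}~.
\end{align}
We work in the (NS,NS) sector and leave out the free right-moving fermions of the torus. The N=2 central charge of $\prod_\alpha\cA_{N_\alpha}\times\cG$ is $c_\sR=3D+6(1/b-\sum_\alpha1/N_\alpha)$. The slope condition~\eqref{eq:balance} is therefore also the condition $c_\sR=3D$.

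For holomorphic currents we write $J(z)J'(0)\sim\langle J,J'\rangle/z^2$, and we denote by $\Fock[J=q]$ the Fock module of $J$ with charge $q$. Spectral flow by $J$ shifts $q$ by $\langle J,J\rangle$ and leaves the commutant of $J$ untouched. It produces the sector twisted by $\exp(2\pi\ii J_0)$.

The gauge charge of a state of $\cG$ is measured by a holomorphic current $U$. For the covers $U$ is $b$ times the left-moving R-current, and for $b=2$ it is $-2$ times the number current of $\Psi$. In each case $U$ has integer charges and $\langle U,U\rangle=2b$. The gauge currents $I^\alpha$ of the fiber theory have charges $U+v^\alpha\cdot\lambda$, and~\eqref{eq:anomaly} becomes
\begin{align}\label{eq:Ilevel}
\langle I^\alpha,I^\beta\rangle=2N_\alpha\delta^{\alpha\beta}~.
\end{align}
Flow by $I^\alpha$ maps $\cF$ to itself. It translates $\Lambda$ by $v^\alpha$. On a factor $\cA_k$ of $\cG$ it shifts the label $m\in\Z_{2k}$ of~\eqref{eq:N2dec} by $-2b$, which is trivial since $k$ divides $b$. On the free fermion it shifts the fermion number by $-2$. We can therefore write
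\begin{align}\label{eq:Fdec}
\cF=\bigoplus_{\boldsymbol i\in\Z^r}\Fock[I=\boldsymbol i]\otimes\cF_{\boldsymbol i}~,
\end{align}
where $\cF_{\boldsymbol i}$ depends only on $i_\alpha$ mod $2N_\alpha$. Concretely, $\cF_{\boldsymbol i}$ consists of the $I$-primary states of charge $\boldsymbol i$, with their left-moving weight lowered by $\sum_\alpha i_\alpha^2/4N_\alpha$.

Let $J^{\min,\alpha}$ be the left-moving R-current of $\cA_{N_\alpha}$, of level $1-2/N_\alpha$, and define
\begin{align}\label{eq:JK}
J^\alpha=J^{\min,\alpha}+\frac{I^\alpha}{N_\alpha}~,\qquad K^\alpha=2J^\alpha-I^\alpha~.
\end{align}
From~\eqref{eq:Ilevel} we find
\begin{align}\label{eq:JKlevel}
\langle J^\alpha,J^\beta\rangle=\delta^{\alpha\beta}~,\qquad\langle J^\alpha,K^\beta\rangle=0~,\qquad\langle K^\alpha,K^\beta\rangle=2(N_\alpha-2)\delta^{\alpha\beta}~.
\end{align}
The generator of $\Z_{N_\alpha}$ is $\exp(2\pi\ii J_0^\alpha)$. As in~\cite{IMP}, the twisted sector $\boldsymbol a$ is the flow of the untwisted one by $\sum_\alpha a_\alpha J^\alpha$, with $0\le a_\alpha<N_\alpha$, and each sector is projected onto $J^\alpha_0\in\Z$.

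\subsection{Exact solution}
Let $\widehat V_l$ be the integrable $\su(2)_{N-2}$ module of spin $l/2$, and $\cM^l_m$ the NS modules of $\cA_N$. We claim that
\begin{align}\label{eq:main}
\boxed{~\cC_{\mathrm{LGO}}=(r\text{ free Weyl fermions})\otimes\Cint~,\qquad
\Cint=\bigoplus_{\bl,\bm}\ \bigotimes_{\alpha=1}^r\left(\widehat V_{l_\alpha}\otimes\cMb^{\,l_\alpha}_{m_\alpha}\right)\otimes\cF_{-\bm}~.~}
\end{align}
The fermions and the $\widehat V_{l_\alpha}$ are left-moving, and barred modules are right-moving. The sum runs over $0\le l_\alpha\le N_\alpha-2$ and $m_\alpha\in\Z_{2N_\alpha}$ with $m_\alpha\equiv l_\alpha$ mod $2$, without further identifications.

Currents with different $\alpha$ are orthogonal, so we may treat one $\alpha$ at a time and drop the index. By~\eqref{eq:N2dec} and~\eqref{eq:Fdec}, the untwisted sector is a sum of terms
\begin{align}
\cP^l_\mu\otimes\Fock\Big[J^{\min}=\frac mN+\frac{\mu-m}2\Big]\otimes\Fock[I=i]\otimes\cF_i\otimes\cMb^{\,l}_m~,
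\end{align}
where $\cP^l_\mu$ is a parafermion module. Here $i\in\Z$ and $m,\mu\in l+2\Z$, and we take one pair $(l,m)$ from each orbit of the identification $(l,m)\to(N-2-l,m+N)$.

The $J$ charge of this term is $(m+i)/N+(\mu-m)/2$. Since the flow by $aJ$ shifts it by the integer $a$, the projection requires $m+i\in N\Z$ in every sector. Exactly one representative of the orbit then has $m=-i$, and we choose that one. Before the flow it has
\begin{align}
J=\frac{\mu-m}2~,\qquad K=2J-i=\mu~.
\end{align}
The flow does not change $K$. Passing to the orthogonal basis $(J,K)$, we obtain
\begin{align}\label{eq:intermediate}
\cC_{\mathrm{LGO}}=\bigoplus_{a=0}^{N-1}\ \bigoplus_{l=0}^{N-2}\ \bigoplus_{m,\mu\in l+2\Z}
\Fock\Big[J=a+\frac{\mu-m}2\Big]\otimes\cP^l_\mu\otimes\Fock[K=\mu]\otimes\cF_{-m}\otimes\cMb^{\,l}_m~.
\end{align}
The last two factors depend only on $m$ mod $2N$. Fix $l$, $\mu$ and this residue. As $a$ and $m$ vary, the $J$ charge takes every integer value exactly once. The first factor therefore sums to $\oplus_{j\in\Z}\Fock[J=j]$, which is a free Weyl fermion because $J$ has level one. The remaining sum over $\mu$ is the decomposition~\eqref{eq:su2dec} of $\widehat V_l$, and by~\eqref{eq:JKlevel} the current $K$ has the required level.

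The $\su(2)$ acting on $\widehat V_l$ belongs to the chiral algebra of the orbifold. Indeed, the terms with $l=m=j=0$ and $\mu=\pm2$ contain the basic parafermions multiplied by exponentials of the boson of $K$. These are the currents $K^\pm$ in the representation~\eqref{eq:su2dec}. They are the images of the left-moving supercurrents $G^\pm$ in the sectors $a=\mp1$. This proves~\eqref{eq:main}. We also read from~\eqref{eq:intermediate} that a state of $\Cint$ lies in the twisted sector
\begin{align}\label{eq:sector}
a_\alpha=\tfrac12(m_\alpha-K^\alpha)\mod N_\alpha~.
\end{align}

The derivation used only~\eqref{eq:Ilevel} and~\eqref{eq:Fdec}. It applies equally when $\Lambda$ is replaced by the lattice of a single circle, as in~\cite{IMP}, or by the charge lattice of free fermions, as in~\cite{Proto}. If $\cF$ is one fermion of charge $2Q$, then $N=2Q^2$, and we find the level $2(Q^2-1)$ of the monopole CFT~\cite{GPS,BJKZ}.

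The result holds at all Narain moduli for which the $v^\alpha$ are left-moving, and it is covariant under isometries of $\Lambda$. Wilson lines are thus included, and the topology-changing dualities of~\cite{IMMP} are exact equivalences between these Gepner points.

\subsection{The $\Z_6\times\Z_6$ orbifold}
For the model of~\cite{IMP} we have $b=3$, $N_\alpha=6$, and $\cF=\cA_3\times\cA_3\times S^1$ with $R^2=3$. The left-movers of $\cF$ are three bosons with integer charges $(n_1,n_2,u)$, where $n_{1,2}/3$ are the R-charges and $u=\kappa\cdot\lambda$. The right-moving module depends on $n_{1,2}$ mod $3$ and $u$ mod $6$. The gauge charges are $I^{1,2}=n_1+n_2\pm u$, and their commutant is the level $6$ current $J''$ with charge $n_1-n_2$. Equation~\eqref{eq:main} gives
\begin{align}\label{eq:Z66}
Z_{\mathrm{int}}=\sum_{l_1,l_2=0}^4\ \sum_{m_1,m_2\in\Z_{12}}\ \sum_{c\in\Z_6}
\chi_{l_1}\chi_{l_2}\,\theta_c\ \overline\chi^{\,l_1}_{m_1}\overline\chi^{\,l_2}_{m_2}\,
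\overline\psi_{\frac{U+c}2}\,\overline\psi_{\frac{U-c}2}\,\overline\theta_{\frac{m_2-m_1}2}~,\qquad U=-\frac{m_1+m_2}2~.
\end{align}
The sum is restricted to $l_1\equiv l_2\equiv m_1\equiv m_2$ and $c\equiv U$ mod $2$. Here $\chi_l$ and $\chi^l_m$ are the characters of $\widehat V_l$ and $\cM^l_m$, $\psi_n$ is the $\cA_3$ character with charges in $n/3+\Z$, and $\theta_c=\eta^{-1}\sum_{j\in c+6\Z}\tq^{j^2/12}$.

This gives to all orders the quotient that was tested term by term in~\cite{IMP}. The constraint $l_1\equiv l_2$ explains why the group is $\SO(4)$. The term $\bl=(4,4)$, $\bm=(6,6)$, $c=0$ contains the holomorphic $(\rep5,\rep5)$ of weight two observed there.

\section{Massless spectrum}\label{s:spectrum}

\subsection{BPS states}
To a state of $\cG$ we assign
\begin{align}
\Delta=h_\sL-\frac U{2b}~,\qquad F=q_\sR-\frac Ub~.
\end{align}
The integer $F$ is $q_\sR-q_\sL$ for the covers and the fermion number for $b=2$. In both cases the spin of the state is $F/2$ mod $1$. A state of $\cF_{-\bm}$ has $m_\alpha=-U-v^\alpha\cdot\lambda$, so that
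\begin{align}\label{eq:mU}
\cO(\bm)=\cL_\lambda\otimes\cO(-U)~,\qquad\qquad\sum_\alpha\frac{m_\alpha}{N_\alpha}=-\frac Ub~,
\end{align}
where the second equation follows from~\eqref{eq:balance}.

Consider a state of $\Cint$ whose right-moving minimal model charges are $m_\alpha/N_\alpha+\nu_\alpha$. By~\eqref{eq:mU} and~\eqref{eq:hmod} it has $q_\sR=F+\sum_\alpha\nu_\alpha\in\Z$ and $h_\sL-h_\sR\equiv q_\sR/2$ mod $1$. Moreover $c_\sL=2D+n+16$. Thus $\Cint$, with the torus fermions restored, is the internal theory of a supersymmetric heterotic vacuum.

We call a state \emph{BPS} if it is a chiral primary of the $c_\sR=3D$ algebra and has no right-moving torus oscillators. Since $h_\sR\ge q_\sR/2$ in each factor, a product state is chiral primary only if every factor is. By~\eqref{eq:chiral} the chiral primaries in the modules $\cMb^{\,l}_m$ can be labeled by an integer $m$ with $0<|m+1|<N$. They have
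\begin{align}
l=|m+1|-1~,\qquad q_\sR=\frac mN+p~,\qquad p=\begin{cases}0&m\ge0~,\\1&m\le-2~.\end{cases}
\end{align}
This is the Borel--Weil--Bott rule: the cohomology of $\cO(m)$ on $\P^1$ is the spin $l/2$ representation in degree $p$, and it vanishes for $m=-1$. Let $\widehat H^p(\bm)$ be the integrable module of $\oplus_\alpha\su(2)_{N_\alpha-2}$ with ground states $H^p(S,\cO(\bm))$. The K\"unneth formula gives
\begin{align}\label{eq:BPS}
\Cint^{\mathrm{BPS}}=\bigoplus_{|m_\alpha+1|<N_\alpha}\ \bigoplus_p\ \widehat H^p(\bm)\otimes\cF^{\mathrm{BPS}}_{-\bm}~.
\end{align}

The currents $I^\alpha$ span the same space as $U$ and $V$. Hence $\cF_{-\bm}$ is built from $U$-primary states of $\cG$, lattice vectors $\lambda$, and oscillators along $V^\perp$. The ground states of $\widehat H^p(\bm)$ have weight $\sum_\alpha m_\alpha(m_\alpha+2)/4N_\alpha$. The quadratic part cancels the subtraction in $\cF_{-\bm}$, and by~\eqref{eq:mU} the linear part is $-U/2b$. A BPS state therefore has
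\begin{align}\label{eq:weights}
h_\sL=\Delta+\tfrac12\lambda_\sL^2+\mathrm N~,\qquad\qquad q_\sR=p+F~,
\end{align}
where $\mathrm N$ is the total level of the $\su(2)$ and $V^\perp$ oscillators.

\subsection{Massless states}
Massless multiplets come from BPS states with $h_\sL=1$ and $\lambda_\sR=0$. Those with $q_\sR=0$ give vector multiplets. Those with $q_\sR=1$ give half-hypermultiplets for $D=2$ and chiral multiplets for $D=3$.

We now assume that all $N_\alpha\ge5$, which by~\eqref{eq:balance} is automatic for $b=4,6$. The restriction on $\bm$ in~\eqref{eq:BPS} can then be ignored at the massless level. To see this, note that unitarity of $\cF_{-\bm}$ implies
\begin{align}
\Delta+\tfrac12\lambda_\sL^2\ \ge\ \sum_\alpha\frac{m_\alpha(m_\alpha+2)}{4N_\alpha}=\sum_\alpha\frac{(m_\alpha+1)^2}{4N_\alpha}-\frac1{4b}~.
\end{align}
If the left-hand side is at most $1$ and $|m_\alpha+1|\ge N_\alpha$, then $N_\alpha\le4+1/b<5$.

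We need the $U$-primary BPS states of $\cG$ with $\Delta\le1$. In $\cA_k$ the right-moving chiral primary of charge $j/k$, with $0\le j\le k-2$, is paired with the left-moving module generated by the chiral primary $|j\rangle$, which has $\Delta=0$. The creation operators raise $\Delta$ by positive integers, and those that raise it by one are $G^-_{-1/2}$, $G^+_{-3/2}$, $J_{-1}$ and $L_{-1}$. The N=2 algebra gives
\begin{align}
\big\|G^-_{-1/2}|j\rangle\big\|^2=\frac{2j}k~,\qquad\big\|G^+_{-3/2}|j\rangle\big\|^2=\frac{2(k-2-j)}k~,
\end{align}
and the Gram determinant of $J_{-1}|j\rangle$ and $L_{-1}|j\rangle$ is $j(k-2-j)/k^2$. For the free fermion there is one $U$-primary for each $F$, with $U=-2F$ and $\Delta=F(F+1)/2$. We find the following values of $(U,F)$, where subscripts denote $\GU(1)''$ charges:
\begin{align}\label{eq:fiberstates}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
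b&\Delta=0&\Delta=1,\ F>0&\Delta=1,\ F<0\\ \hline
6&(0,0),\ (2,0)&(-4,1)&(6,-1)\\
4&(0,0),\ (1,0),\ (2,0)&(-3,1),\ (-2,1)&(5,-1),\ (4,-1)\\
3&(0,0),\ (1,0)_{\pm1},\ (2,0)&(-2,1)_{\pm2},\ (-1,1)_{\pm3}&(4,-1)_{\mp2},\ (3,-1)_{\mp3}\\
2&(0,0),\ (2,-1)&(-2,1)&(4,-2)
\end{array}
\end{align}
The only others have $\Delta=1$ and $F=0$. For $b=4$ there is one such state, with $U=1$. For $b=3$ they are the $J''_{-1}$ descendants of the $\Delta=0$ states.

For $\lambda_\sR=0$ all three terms of $h_\sL$ in~\eqref{eq:weights} are non-negative integers, so exactly one of them equals $1$.

Suppose first that $\lambda=0$, so that $\cO(\bm)=\cO(-U)$. States with $U=1$ drop out, since $\cO(-1)$ has no cohomology. The $\Delta=0$ states with $U=0$ and $U=2$ give singlets with $h_\sL=0$, at $q_\sR=0$ and $q_\sR=D$ respectively. Acting on them with the currents of $\Lg\oplus V^\perp$ accounts for the states with $\mathrm N=1$ and for the $J''_{-1}$ descendants. An entry $(-d,1)$ in~\eqref{eq:fiberstates} gives $H^0(S,\cO(d))$ at $q_\sR=1$. These entries match the forms in~\eqref{eq:families} one for one, including their $\GU(1)''$ charges. The last column gives the Serre duals $H^r(S,\cO(-d-2))$ at $q_\sR=D-1$. Altogether,
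\begin{align}\label{eq:neutral}
\lambda=0:\qquad(\Lg\oplus V^\perp)_\C\ \text{ at }q_\sR=0\text{ and }D~,\qquad\cH\ \text{ at }q_\sR=1~,\qquad\cH^\ast\ \text{ at }q_\sR=D-1~.
\end{align}

Otherwise $\lambda$ is a left-moving root and $\Delta=\mathrm N=0$. For the covers, the sum of the $\cO(-U)$ over the $\Delta=0$ states is $\pi_\ast\cO_{M_f}$, with basis $\{1,\xi\}$, $\{1,\xi,\xi^2\}$ or $\{1,\xi,\xi',\xi\xi'\}$. Since $\pi$ is finite, the states with $q_\sR=q$ are
\begin{align}\label{eq:charged}
\lambda\cdot\lambda=2:\qquad
\begin{cases}
H^q(M_f,\cL_\lambda)&b=3,4,6~,\\[2pt]
H^q(S,\cL_\lambda)\oplus H^{q+1}(S,\cL_\lambda\otimes\cO(-2))&b=2~.
\end{cases}
\end{align}
For the covers this is exactly the large radius answer, for every $f$. For the hypersurface these are the terms of the Koszul sequence with the map $f$ set to zero. They agree with $H^q(M_f,\cL_\lambda)$ up to pairs of states with adjacent $q_\sR$.

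\subsection{Examples}
For the circle and torus bundles of section~\ref{ss:vacua} with trivial gauge bundle, $V^\perp$ is the Cartan subalgebra of $\Le_8\oplus\Le_8$, whose roots have trivial $\cL_\lambda$. The gauge algebra at the Gepner point is $\Le_8\oplus\Le_8\oplus\Lg$, and the hypermultiplets transform in $\cH$:
\begin{align}\label{eq:spectra}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c}
b&\Lg&\cH&\dim\cH-\dim\Lg\\ \hline
6&\su(2)_{N_1-2}\oplus\su(2)_{N_2-2}&(\rep5,\rep5)&19\\
4&\su(2)_{N_1-2}\oplus\su(2)_{N_2-2}&(\rep4,\rep4)\oplus(\rep3,\rep3)&19\\
3&\su(2)_4\oplus\su(2)_4\oplus\Lu(1)''&(\rep3,\rep3)_{\pm2}\oplus(\rep2,\rep2)_{\pm3}&19\\
2&\su(2)_4^{\oplus3}\ \text{ or }\ \su(2)_3^{\oplus2}\oplus\su(2)_8&(\rep3,\rep3,\rep3)&18
\end{array}
\end{align}
The left-moving lattices of the tori~\eqref{eq:T2} have Gram matrix $2\gamma$ and contain no roots. A circle has roots only when $k_1=k_2$. In that case $c_1(\cL_\lambda)^2=-96$, and Riemann--Roch gives $46$ further hypermultiplets, which are present at large radius as well.

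The row $b=3$ is the spectrum of~\cite{IMP}, and we can compare it sector by sector. By~\eqref{eq:sector}, a form of degree $d$ gives one state of $\cH$ in each sector with $a_\alpha\in\{0,\dots,d\}$, and one state of $\cH^\ast$ in each sector with $a_\alpha\in\{-d-1,\dots,-1\}$. For $d=1,1,2,2$ these are the multiplicities tabulated there, with the opposite sign of $q_\sR$. Table~\ref{t:vacua} shows that the same flux geometry has a second linear model, whose Gepner point has $\su(2)_7\oplus\su(2)_{16}$ symmetry and a single $(\rep5,\rep5)$. The model $(6\,;12,12)$ reproduces the level $10$ algebras of~\cite{Proto}.

For threefolds $\cH^\ast$ sits at $q_\sR=2$, so the only chiral multiplets with $\lambda=0$ are those in $\cH$. On the tetraquadric, for instance, they form a $(\rep3,\rep3,\rep3,\rep3)$, and $\dim\cH-\dim\Lg=69$. This equals the $68+4$ geometric moduli less the three removed by the slope conditions.

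\section{Dressed elliptic genus}\label{s:genus}
Right-moving spectral flow maps BPS states to Ramond ground states. Up to free field factors and the vacuum energy, the dressed elliptic genus~\cite{IS}, refined by the enhanced symmetry, is
\begin{align}
\cI(\boldsymbol y)=\Tr_{\Cint^{\mathrm{BPS}}}(-1)^{q_\sR}\,\tq^{h_\sL}\,\bar\tq^{\lambda_\sR^2/2}\prod_\alpha y_\alpha^{K^\alpha}~.
\end{align}
We use the notation
\begin{align}
\phi=\prod_{i\ge1}(1-\tq^i)~,\qquad\Theta(t)=\prod_{i\ge1}(1-\tq^it)(1-\tq^it^{-1})~,\qquad\bS(E)=\bigotimes_{i\ge1}\Sym_{\tq^i}(E\oplus E^\ast)~.
\end{align}
We will show that, for smooth $M_f$ and without any restriction on the $N_\alpha$,
\begin{align}\label{eq:genus}
\cI(1)=\frac1{\phi^{16+n}}\sum_{\lambda\in\Lambda}\tq^{\lambda_\sL^2/2}\,\bar\tq^{\lambda_\sR^2/2}\,\chi\big(M_f,\cL_\lambda\otimes\bS(T_{M_f})\big)~.
\end{align}
The right-hand side is the large radius formula of~\cite{IS,IMP}, with the gauge fermions bosonized.

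The fixed point formula gives the equivariant Euler characteristic
\begin{align}
\chi_y\big(\P^1,\cO(m)\otimes\bS(T_{\P^1})\big)=\frac{y^{m+1}-y^{-m-1}}{(y-y^{-1})\,\Theta(y^2)}~.
\end{align}
For $0<|m+1|<N$ the Weyl--Kac formula~\eqref{eq:WK} can thus be written as
\begin{align}\label{eq:WKgeo}
(-1)^p\Tr_{\widehat V_l}\tq^{h_\sL}y^K=\frac1\phi\sum_{m'\in m+2N\Z}\tq^{\frac{m'(m'+2)}{4N}}\,\chi_y\big(\P^1,\cO(m')\otimes\bS(T_{\P^1})\big)~.
\end{align}
For the two missing residues, $m+1\equiv0$ and $N$, the right-hand side vanishes because the summand is odd in $m'+1$. We may therefore sum over all residues in~\eqref{eq:BPS}.

Let $B_{\bm}$ be the trace of $(-1)^F\tq^{h_\sL}\bar\tq^{\lambda_\sR^2/2}$ over $\cF^{\mathrm{BPS}}_{-\bm}$. It is periodic in $m_\alpha$ mod $2N_\alpha$, since the flow by $I^\alpha$ preserves $\lambda_\sR$ and changes $F$ by $-2$. Inserting~\eqref{eq:WKgeo} in~\eqref{eq:BPS} then gives a sum over all of $\Z^r$:
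\begin{align}
\cI(\boldsymbol y)=\sum_{\bm\in\Z^r}\Big[\phi^{-r}\,\tq^{\sum_\alpha\frac{m_\alpha(m_\alpha+2)}{4N_\alpha}}B_{\bm}\Big]\,\chi_{\boldsymbol y}\big(S,\cO(\bm)\otimes\bS(T_S)\big)~.
\end{align}
The bracket restores the Fock module in~\eqref{eq:Fdec}. By~\eqref{eq:mU} it is the trace of $(-1)^F\tq^{h_\sL-U/2b}\bar\tq^{\lambda_\sR^2/2}$ over all BPS states of $\cF$ with charge $-\bm$. Separating $\cG$ from the Narain theory, we find
\begin{align}\label{eq:refined}
\cI(\boldsymbol y)=\frac1{\phi^{16+n}}\sum_{\lambda\in\Lambda}\tq^{\lambda_\sL^2/2}\,\bar\tq^{\lambda_\sR^2/2}\,\chi_{\boldsymbol y}\big(S,\cL_\lambda\otimes\cE(\cO(1))\otimes\bS(T_S)\big)~,
\end{align}
where
\begin{align}
\cE(t)=\Tr_{\cG^{\mathrm{BPS}}}(-1)^F\tq^\Delta t^{-U}=\frac{\prod_\Psi(1-t^{-e})}{\prod_\Xi(1-t^{-\ell})}\times\frac{\prod_\Psi\Theta(t^e)}{\prod_\Xi\Theta(t^\ell)}~.
\end{align}
The last equality is~\eqref{eq:mingenus} for the covers and a free fermion trace for $b=2$.

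The first factor of $\cE$ is a Laurent polynomial in $t$. At $t=\cO(1)$ it is the K-theory class of $\pi_\ast\cO_{M_f}$. The second factor is $\bS(E)$ for the virtual bundle $E=\sum_\Xi\cO(\ell)-\sum_\Psi\cO(e)$. By adjunction $T_{M_f}=\pi^\ast(T_S+E)$ in K-theory, so the projection formula gives
\begin{align}
\cE(\cO(1))\otimes\bS(T_S)=\pi_\ast\bS(T_{M_f})~.
\end{align}
Setting $y_\alpha=1$ in~\eqref{eq:refined} proves~\eqref{eq:genus}.

As a check, take $D=2$ and compare the terms of order $\tq$ with $\lambda=0$. The right-hand side of~\eqref{eq:genus} gives $2(16+n)-40$, while~\eqref{eq:neutral} gives $2(\dim\Lg+\dim V^\perp-\dim\cH)$. Equality requires $\dim\cH-\dim\Lg=21-r$, in agreement with~\eqref{eq:spectra}.

\section{The Higgs branch}\label{s:higgs}

\subsection{Smooth surfaces and flat directions}
Consider any of the flux vacua in~\eqref{eq:spectra}. The hypermultiplet scalars are $Q\in\cH$ and $\widetilde Q\in\cH^\ast$; if the $46$ extra multiplets are present, we set them to zero. As in~\cite{IMP}, the Higgs branch near the Gepner point is cut out by
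\begin{align}\label{eq:DF}
\widetilde QTQ=0~,\qquad Q^\dagger TQ-\widetilde QT\widetilde Q^\dagger=0~,\qquad T\in\Lg~.
\end{align}
We will show that whenever $M_f$ is smooth, the complexified orbit $G_\C\cdot f$ contains a solution with $\widetilde Q=0$. This solution is unique up to $G$, and it breaks $G$ to a finite group.

By the Kempf--Ness theorem~\cite{KN}, a closed $G_\C$ orbit contains a unique $G$ orbit with $Q^\dagger TQ=0$. By the Hilbert--Mumford criterion~\cite{MFK}, $f$ has a closed orbit and a finite stabilizer if it has a component of negative weight for every non-trivial one-parameter subgroup. It is therefore enough to show that $M_f$ is singular whenever all weights of $f$ are non-negative for some such subgroup. For $b=6$ this is classical~\cite{Shah}; we check the four cases together.

After a change of coordinates the subgroup is diagonal. In affine coordinates $z_\alpha$ on $S$, the monomial $\prod_\alpha z_\alpha^{i_\alpha}$ in a form of degree $d$ and $\GU(1)''$ charge $c$ has weight
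\begin{align}
\sum_\alpha\sigma_\alpha(2i_\alpha-d)+c\,\sigma_0~,
\end{align}
where $\sigma_0=0$ unless $b=3$, and the $\sigma$'s are not all zero. Smoothness is unaffected by inverting or permuting the $z_\alpha$, or by exchanging $\xi$ and $\xi'$. We may thus take $\sigma_1\ge\dots\ge\sigma_r\ge0$ and $\sigma_0\ge0$.
\begin{itemize}
\item[-] For $b=6,4$ the constant terms have negative weight, and so do the linear terms of $f_4$ and $f_3$. All of these are absent, and $M_f$ is singular at $z=\xi=0$.

\item[-] For $b=2$ and $\sigma_2>0$, the constant and linear terms of $f_2$ have negative weight, so $M_f$ is singular at $z=0$. If $\sigma_2=0$, then $f_2=z_1h$ with $h$ of degree $(1,2,2)$, and $M_f$ is singular on the non-empty locus $z_1=h=0$.

\item[-] For $b=3$ and $\sigma_0=\sigma_2=0$, all four forms are divisible by $z_1$. Along $z_1=\xi=\xi'=0$ the differentials of both equations are proportional to $\dd z_1$, so $M_f$ is singular.

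\item[-] For $b=3$ and $\sigma_0+\sigma_2>0$, the quantities $f_1$, $f_2$ and $\dd f_2$ vanish at $z=0$. A point of $M_f$ over $z=0$ has $\xi=0$ and $\xi'^2=f_2'(0)$, and the differential of the first equation there is $-\xi'\dd f_1$. Now $f'_2(0)\neq0$ requires $\sigma_0\ge\sigma_1+\sigma_2$, while $\dd f_1(0)\neq0$ requires $\sigma_1-\sigma_2\ge3\sigma_0$. Together these would force all $\sigma$'s to vanish. Hence the differential is zero and $M_f$ is singular.
\end{itemize}
This proves the claim. Because the stabilizer is finite, the equations~\eqref{eq:DF} are transverse at these solutions. The solutions therefore persist, for small $Q$, when higher order terms in the moment maps are included.

The Higgs mechanism removes $\dim\Lg$ hypermultiplets. We are left with $\Le_8\oplus\Le_8$ and $19$ neutral hypermultiplets for a circle bundle, or $18$ for a $T^2$ bundle, together with the extra $46$ when $R=1$. This is the large radius spectrum, in which each independent ASD curvature removes one of the $20$ K3 hypermultiplets~\cite{MMT,IMP}.

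\subsection{Relation to the linear model parameters}
The current $K^\alpha$ has a simple UV origin. The linear model at $f=0$ has a non-anomalous symmetry under which $(X_\alpha,Y_\alpha,P_\alpha,\Gamma_\alpha,\Gamma'_\alpha)$ carry charges $(1,-1,2-N_\alpha,-1,N_\alpha-1)$. It rotates the $\alpha$-th $\P^1$. Subtracting $1-2/N_\alpha$ times the gauge charge makes $P_\alpha$ neutral and reproduces $K^\alpha$ of~\eqref{eq:JK}.

The coupling of the monomial $\prod_\alpha X_\alpha^{d-j_\alpha}Y_\alpha^{j_\alpha}$ in $f_d$ thus carries the charges of the state of $\cH$ with $K^\alpha=d-2j_\alpha$. By~\eqref{eq:sector} this state lies in the sector $a_\alpha=j_\alpha$, so the power of the massive field is the twist. Only highest weight vectors are untwisted, and the complexified Cartan subgroup scales them to zero. This explains why the untwisted deformations were found in~\cite{IMP} to be obstructed.

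The FI parameters fit in as well. Rescaling each field $\Xi,\Psi$ of charge $U$ by $\ee^{-2\pi\ii U\zeta}$ multiplies $f_d$ by $\ee^{2\pi\ii d\zeta}$, and its Jacobian shifts each $\tau^\alpha$ by $2b\zeta$~\cite{IMP}. By~\eqref{eq:balance}, the combination
\begin{align}
\widehat f_d=\exp\Big(-\pi\ii d\sum_\alpha\frac{\tau^\alpha}{N_\alpha}\Big)f_d
\end{align}
is invariant under this rescaling. It is also invariant under the redundancy $\tau^\alpha\sim\tau^\alpha+v^\alpha\cdot u$, with $u\in V_\C$, described in~\cite{IMP}. It vanishes in the LGO limit and grows at large radius.

It is natural to identify $\widehat f$ with $Q$ at leading order. The direction of the Higgs expectation value then gives the complex structure of the K3, and its magnitude gives the volume. We have matched the charges but have not computed the coefficients in the map from UV to IR operators. This identification is therefore an interpretation, and none of the preceding results depends on it.

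\section{Discussion}\label{s:discussion}
We have shown that the asymmetric Gepner orbifolds attached to the four families~\eqref{eq:families} are heterotic cosets. Their enhanced symmetry, massless spectrum and elliptic genus all follow from the geometry of $(\P^1)^r$, with the equations of the Calabi--Yau manifold appearing as marginal operators. Each type of five-dimensional flux vacuum with trivial gauge bundle over a smooth K3 now has a linear model with an exactly solved point, and some have several.

Two limitations remain. Our control of the Higgs branch is local, and its continuation to large radius still rests on the linear model. In addition, the condition~\eqref{eq:anomaly} is stronger than the Bianchi identity for $r>2$, so only some vacua with several independent curvatures are covered.

The coset form suggests a way to enlarge the class, by replacing $(\P^1)^r$ with other flag manifolds. For the anticanonical K3 in $\SU(3)/\GU(1)^2$ one would expect an $\su(3)_5$ point with a single $\rep{27}$: the central charge is $5$, the $\rep{27}$ has weight $1$, and $27-8=19$. We have not constructed a linear model for it. Formula~\eqref{eq:Z66} should also be a convenient starting point for the Enriques quotient proposed in~\cite{IMP}, which preserves four supercharges.

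\appendix
\section{Rational CFT conventions}
We collect the standard results used in the text. Let $\cP^l_\mu$, with $0\le l\le N-2$ and $\mu\in l+2\Z$, be the modules of the $\Z_{N-2}$ parafermions. They satisfy $\cP^l_\mu\simeq\cP^{N-2-l}_{\mu+N-2}$. The integrable $\su(2)_{N-2}$ modules decompose as~\cite{FZ,GQ}
\begin{align}\label{eq:su2dec}
\widehat V_l=\bigoplus_{\mu\in l+2\Z}\cP^l_\mu\otimes\Fock[K=\mu]~,\qquad\langle K,K\rangle=2(N-2)~.
\end{align}
The currents $K^\pm$ are the ground states of the terms $l=0$, $\mu=\pm2$.

The NS modules of $\cA_N$, with $m\in l+2\Z$, decompose as~\cite{Qiu,Gepner}
\begin{align}\label{eq:N2dec}
\cM^l_m=\bigoplus_{\mu\in l+2\Z}\cP^l_\mu\otimes\Fock\Big[J^{\min}=\frac mN+\frac{\mu-m}2\Big]~,\qquad\cM^l_m\simeq\cM^{N-2-l}_{m+N}~.
\end{align}
Our sign of $m$ is opposite to that of~\cite{IMP}. The (NS,NS) space is the sum of $\cM^l_m\otimes\cMb^{\,l}_m$ over inequivalent pairs $(l,m)$. Spectral flow by $J^{\min}$ sends $m$ to $m-2$. A state of charge $m/N+\nu$ has weight
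\begin{align}\label{eq:hmod}
h\equiv\frac{l(l+2)-m^2}{4N}+\frac\nu2\mod1~.
\end{align}
The module $\cM^l_m$ contains a chiral primary in exactly two cases, and it is then unique:
\begin{align}\label{eq:chiral}
m\equiv l\ \text{ mod }2N~,\quad q=\frac lN~;\qquad\qquad m\equiv-l-2\ \text{ mod }2N~,\quad q=1-\frac{l+2}N~.
\end{align}

In the notation of section~\ref{s:genus}, the Weyl--Kac formula~\cite{Kac} reads
\begin{align}\label{eq:WK}
\Tr_{\widehat V_l}\tq^hy^K=\sum_{x\in l+1+2N\Z}\tq^{\frac{x^2-1}{4N}}\,\frac{y^x-y^{-x}}{(y-y^{-1})\,\phi\,\Theta(y^2)}~.
\end{align}
Finally, the elliptic genus of $\cA_k$, proposed in~\cite{WittenLG} and proved in~\cite{DFY}, can be written as a trace over (NS,NS) states that are right-moving chiral primaries:
\begin{align}\label{eq:mingenus}
\Tr\,(-1)^{q_\sR-q_\sL}\,\tq^{h_\sL-q_\sL/2}\,t^{-kq_\sL}=\frac{1-t^{1-k}}{1-t^{-1}}\,\frac{\Theta(t^{k-1})}{\Theta(t)}~.
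\end{align}

\end{document}
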